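# PASE: A Planar Special Purpose Computer for Three-Dimensional Spin Glass Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Electronic circuits are flat, and a flat machine with bounded storage density and signal speed needs at least of order $\sqrt L$ clock cycles to sweep a lattice of $V=L^3$ spins. We show that equilibrium simulations can avoid this cost. We design a square array of $O(V)$ cells of fixed size, wired to nearest neighbours only, which samples the three-dimensional Edwards–Anderson model with detailed balance. If an observable has autocorrelation time $\tau$ in Heat Bath sweeps, its autocorrelation time on the array is $O(\tau+L^{1.59})$ clock cycles, uniformly in the couplings and the temperature. For slow observables one sweep is therefore replaced by $O(1)$ cycles, which is optimal for Heat Bath engines however they are wired. The same method raises the number of equivalent updates per bit of external memory traffic from order $S^{1/3}$ to order $S^{2/3}$, for a chip storing $S$ bits. The results are theorems about a design; no machine has been built or simulated.

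## 1 Introduction

A dedicated computer can be made faster by adding updating units, as long as they can be kept supplied with data. The SUE machine of Cruz et al. [1] updated one spin per lattice per clock cycle, and reached 217 ps/spin by running 96 lattices. Janus, Janus II and graphics processors [2–4] update many spins of one lattice at once. A recent machine of 18 FPGAs updates a whole $L=100$ lattice every microsecond, that is, at 1 ps/spin [5].

At this point communication becomes the limit. A planar array emulating a cubic one is slowed down by a factor of order $\sqrt L$ [6,7]. A chip with $S$ bits of storage that follows a prescribed three-dimensional lattice computation makes $O(S^{1/3})$ updates per value exchanged with its memory [8,9]. Current designs gain speed by using outdated boundary spins [5,10], but then sampling of the Gibbs distribution is no longer guaranteed.

These bounds concern the reproduction of a given sequence of updates. An equilibrium simulation only requires the right distribution and equally small error bars. We use this freedom in a design called PASE, for Planar Array Sampling Engine. It freezes the spins on randomly placed planes, and moves the planes less often the farther apart they are.

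Frozen borders with a random origin are an established technique [11,12], and so is the repeated updating of a tile held in fast memory [13]. Their effect on the dynamics has been studied numerically. Tiled block dynamics has been analysed rigorously under strong spatial mixing [14], a hypothesis that cannot be assumed in a spin glass phase. Our estimate uses Knabe's method for sums of projections [15], with smooth weights as in [16,17], together with a dual argument in the style of Thomson's principle for electrical networks. Related results on the spectral gap of coarse-grained quantum Hamiltonians are in [18].

To our knowledge, the new points are:

- A bound on the cost of frozen borders for every observable, temperature and set of couplings. Cubes of side $\ell$ can be isolated for $o(\ell^2)$ sweeps at a vanishing relative cost for slow observables.
- A nested use of such borders, whose total cost stays bounded as $L\to\infty$.
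- A planar machine of area $O(V)$ which, for slow observables, beats every planar implementation of ordinary sweeps by a factor of order $\sqrt L$.

Section 2 fixes the model and the measure of speed. Section 3 states the main theorem and describes the machine, and section 4 completes the proof. Section 5 gives the lower bounds and the comparison with other designs. Section 6 treats parallel tempering and machines made of several chips.

## 2 The Physical Model

We take spins $\sigma_i=\pm1$ on a periodic cubic lattice of even side $L\ge4$, with distribution

$$\pi(\sigma)=Z^{-1}\exp\Big(\beta\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j\Big).$$

The couplings $J_{ij}=\pm1$ and the finite inverse temperature $\beta$ are arbitrary. No average over disorder is taken.

Transition matrices act on real functions of the configuration, with scalar product $\langle f,g\rangle=\sum_\sigma\pi(\sigma)f(\sigma)g(\sigma)$. Detailed balance means self-adjointness. We write $A\le B$ when $B-A$ is positive semidefinite.

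The Heat Bath update of site $i$ draws $\sigma_i$ from its distribution conditioned on all other spins. Its matrix $\Pi_i$ is an orthogonal projection, and $\Pi_i$ commutes with $\Pi_j$ unless $i$ and $j$ are neighbours. For a set of sites $\Lambda$ put

$$h_i=I-\Pi_i,\qquad H_\Lambda=\sum_{i\in\Lambda}h_i .$$

We write $H$ when $\Lambda$ is the whole lattice. The kernel of $H$ consists of the constants. The matrix $e^{-tH}$ describes $t$ sweeps of the random-site Heat Bath in continuous time.

Observables $\phi$ are normalized to mean zero and variance one. For an irreducible chain $K$ preserving $\pi$, the integrated autocorrelation time is

$$\tau(\phi,K)=\langle\phi,(I-K)^{-1}\phi\rangle-\tfrac12 ,\tag{1}$$

where the inverse is taken on functions of mean zero. The average of $N$ measurements has asymptotic variance $2\tau/N$. For the random-site Heat Bath the corresponding time, in sweeps, is

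$$\rho(\phi)=\langle\phi,H^{-1}\phi\rangle .$$

We denote by $\tau_{\rm HB}(\phi)$ the autocorrelation time, in sweeps, of the Heat Bath in any given order, such as sequential or checkerboard. Proposition 5 shows that $\rho\le2\tau_{\rm HB}$ for every order.

## 3 Operation and General Structure of PASE

The machine is a square array of identical cells, each with a fixed number of one-bit registers. In every cycle a controller selects a set of rows and a set of columns, and issues one instruction from a fixed finite list. The cells that lie in both sets execute it. An instruction is one of the following:

- a Boolean operation inside the cell;
- a copy from one of the four adjacent cells;
- a Heat Bath draw from the six spins and six couplings held in the cell.

The controller never sees the spins and, as usual for such arrays, its cost is not counted. Random draws are taken to be ideal and independent, both here and in the algorithms with which we compare.

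**Theorem 1.** *There is an absolute constant $C$ with the following property. For every even $L\ge4$, all couplings and all $\beta$, an array of $O(V)$ cells performs in $t_L=O(L^{\log_23})$ cycles one step of an irreducible chain $R$ that satisfies detailed balance for $\pi$. For every observable,*

$$t_L\,\tau(\phi,R)\le C\big(\rho(\phi)+L^{\log_23}\big)\le 2C\big(\tau_{\rm HB}(\phi)+L^{\log_23}\big).\tag{2}$$

*If "gap" denotes the smallest nonzero eigenvalue, the relaxation times satisfy*

$$\frac{t_L}{\operatorname{gap}(I-R)}\le C\Big(\frac1{\operatorname{gap}(H)}+L^{\log_23}\Big).\tag{3}$$

Here $\log_23<1.59$. Merely reading a configuration out through the edge of the array takes of order $L^{1.5}$ cycles. The critical slowing down quoted in [1] is $\tau_{\rm HB}\sim L^z$ with $z\approx6$, so the additive term is negligible in the regime of interest. This numerical estimate is not used in the proofs.

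We take $L=4^n$ until subsection 4.4.

### 3.1 Updating Logic

For $\ell$ dividing $L$ and $a\in(\mathbb Z/\ell)^3$, the *walls* of spacing $\ell$ are

$$W_a=\{i:\ i_\mu\equiv a_\mu \ (\mathrm{mod}\ \ell)\ \text{for some axis }\mu\}.$$

A *round* acts on a set $\Lambda$ of *live* sites. The other spins keep their values and continue to interact with their neighbours.

- A round of level 1 chooses the even or the odd sublattice with equal probability and updates its live sites. We call this a half-sweep.
- A round of level $j+1$ chooses walls $W_a$ of spacing $4^j$ uniformly at random. It then performs nine independent rounds of level $j$ on $\Lambda\setminus W_a$.

The transition matrices are

$$R_1[\Lambda]=\frac12\prod_{i\in\Lambda,\ i\text{ even}}\Pi_i+\frac12\prod_{i\in\Lambda,\ i\text{ odd}}\Pi_i,\qquad R_{j+1}[\Lambda]=\mathbb E_a\big(R_j[\Lambda\setminus W_a]^9\big).\tag{4}$$

The chain $R$ is $R_n$ with all sites live. Powers and averages preserve self-adjointness and the bounds $0\le K\le I$. Every matrix in (4) therefore has these properties, and detailed balance holds.

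The number nine is chosen to lie between 8 and 16. When the side of a cube is multiplied by four, the side of the planar region holding it is multiplied by 8, and so is the time needed to rearrange its contents. The diffusion time across the cube is multiplied by 16. Long rounds therefore make rearrangement cheap, yet end before the walls have had much effect.

### 3.2 Memory Scheme

Each cell represents a *position* $(x,y,z)\in\{0,\dots,L-1\}^3$. If $x_p,y_p,z_p$ are the base-four digits of the position, the column and row of the cell are

$$X=\sum_{p=0}^{n-1}8^p\big(x_p+4(z_p\bmod2)\big),\qquad Y=\sum_{p=0}^{n-1}8^p\big(y_p+4\lfloor z_p/2\rfloor\big).\tag{5}$$

This is a bijection onto an $8^n\times8^n$ array. A *$j$-box* is a cube of positions obtained by fixing all digits with $p\ge j$. It has side $4^j$ and occupies a square of side $8^j$.

Prescribing digits of $x$, $y$ or $z$ amounts to prescribing binary digits of $X$ and $Y$. Every set of positions defined in this way can thus be selected by rows and columns.

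Each position holds the *record* of one site. A record contains the spin, its parity, its six couplings, copies of the six neighbouring spins, and a flag telling whether the site is live. Records move during the run. Each cell also has a fixed number of working registers and three bits for saved flags.

### 3.3 Addressing Logic

An *elementary move* shifts a register by $\pm4^p$ along one axis, cyclically within every $j$-box, where $p<j$. It takes $O(8^j)$ cycles, as we now check.

Adding $4^p$ changes the digits from $p$ up to some $p'<j$, where the carry stops or leaves the box. Classify the positions by $p'$ and by the value of digit $p'$. There are at most four classes for each $p'$, and each is defined by prescribing digits. By (5), all cells in a class undergo the same planar displacement, of length $O(8^{p'})$.

For each class, we copy the register to a transit register, translate the transit registers rigidly, and write them to a buffer at the destinations. At the end the buffer replaces the register. The total time is $\sum_{p'<j}O(8^{p'})=O(8^j)$. Subtraction is the inverse operation and costs the same.

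A cyclic shift of the records by any vector within the $j$-boxes consists of $O(j)$ elementary moves, and so takes $O(j8^j)$ cycles.

A *refresh of level $j$* does the following for each of the six directions. Every live record examines the next position in that direction, cyclically within its $j$-box. If the record there is live, it stores a copy of that record's spin. A refresh takes $O(8^j)$ cycles.

### 3.4 Nested Updating

A round of level 1 is a refresh of level 1 followed by a Heat Bath draw in all live records of the chosen parity. A round of level $j+1$ has five steps.

1. Perform a refresh of level $j+1$.
2. Shift the records cyclically within the $(j+1)$-boxes by one uniformly chosen vector in $\{0,\dots,4^j-1\}^3$.
3. Save and clear the live flags at all positions having a coordinate divisible by $4^j$.
4. Perform nine rounds of level $j$.
5. Restore the flags and undo the shift.

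Step 3 treats the three axes in turn. For axis $\mu$, the flags are displaced by $2\cdot4^{j-1}$ along that axis and stored in the $\mu$-th saving bit. These bits stay in place when records move. The residue classes $2\cdot4^{j-1}\pmod{4^j}$ are disjoint for different $j$, so levels do not overwrite each other. Step 5 treats the axes in reverse order. By induction, every round returns each record to its initial position with its initial flag.

To see that the machine executes (4), we show that two conditions hold whenever a round of level $j$ on $\Lambda$ starts.

**(A)** The live records are those of $\Lambda$. Modulo $4^j$, the position of each site equals its lattice coordinates plus a common vector.

**(B)** Let $i\in\Lambda$ and let $e$ be one of the six unit vectors. Consider the next position in direction $e$, cyclically within the $j$-box of $i$. If $i+e\in\Lambda$, this position holds $i+e$. Otherwise it holds a record that is not live, and the copy of $\sigma_{i+e}$ in the record of $i$ is correct.

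Both conditions hold initially at level $n$. Assume them at level $j+1$. After step 1, all copies in live records are correct. Step 2 preserves (A) and (B). By (A), step 3 freezes walls $W_a$ with $a$ uniform and independent of the past. Thus (A) holds at level $j$ for $\Lambda'=\Lambda\setminus W_a$.

For (B), take $i\in\Lambda'$. None of its position coordinates is divisible by $4^j$. There are two cases.

- The step $e$ stays inside the $j$-box of $i$. Then the next position is the same at both levels. It holds a live record exactly when $i+e\in\Lambda'$, and in that case it holds $i+e$.
- The step leaves the $j$-box. Then at both levels the next position has a coordinate divisible by $4^j$. Neither position holds a live record, and $i+e\notin\Lambda'$.

This proves (B) at level $j$.

During a round, spins outside its live set do not change. By (B) at the same and lower levels, their copies are never overwritten. Both conditions therefore hold again when the round ends and the next one starts. At level 1 they ensure that every draw uses the current values of the six true neighbours.

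Let $t_j$ be the duration of a round of level $j$. We have $t_1=O(1)$ and $t_{j+1}\le9t_j+O(j8^j)$. Since $\sum_j j(8/9)^j$ converges,

$$t_L=t_n=O(9^n)=O(L^{\log_23}).\tag{6}$$

## 4 Verification of the Algorithm

It remains to show that a round is worth of order $9^n$ ordinary sweeps. Put

$$F_{\alpha,\gamma}(x)=\frac{x}{\alpha x+\gamma},\qquad\alpha\ge1,\ \gamma>0 .$$

We say that a transition matrix with $0\le K\le I$ has *type $(\alpha,\gamma)$ on $\Lambda$* if

$$I-K\ge F_{\alpha,\gamma}(H_\Lambda).$$

This remains true when $\alpha$ or $\gamma$ is increased. On the whole lattice it implies irreducibility. Since inversion reverses the order of positive definite matrices, it also gives, on functions of mean zero,

$$(I-K)^{-1}\le\alpha I+\gamma H^{-1},\qquad\text{and hence}\qquad\tau(\phi,K)\le\alpha-\tfrac12+\gamma\rho(\phi).\tag{7}$$

### 4.1 Repetition and Averaging

**Lemma 2.** *If $K$ has type $(\alpha,\gamma)$ on $\Lambda$, then $K^M$ has type $(1+(\alpha-1)/M,\ \gamma/M)$ on $\Lambda$.*

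*Proof.* Let $M\ge2$. For $0\le y\le1$ we have $(1-y)^{M-1}(1+(M-1)y)\le(1-y^2)^{M-1}\le1$. Therefore

$$1-(1-y)^M\ge \psi(y):=\frac{M}{M-1}\Big(1-\frac1{1+(M-1)y}\Big).$$

The function $\psi$ preserves the order of positive semidefinite matrices, because inversion reverses it. Hence $I-K^M\ge \psi(I-K)\ge \psi(F_{\alpha,\gamma}(H_\Lambda))$. Finally, $\psi(F_{\alpha,\gamma}(x))=Mx/((\alpha+M-1)x+\gamma)$. ∎

**Lemma 3.** *Let $a$ be a random label, and let $K_a$ have type $(\alpha,\gamma)$ on $\Lambda_a\subset\Lambda$. Suppose there are weights $w_i=w_i(a)$, for $i\in\Lambda$, which vanish outside $\Lambda_a$ and satisfy*

$$\mathbb Ew_i=1,\qquad\mathbb Ew_i^2=c,\qquad\mathbb E(w_i-w_k)^2\le\eta\quad\text{for neighbours }i,k\in\Lambda .$$

*Then $K=\mathbb EK_a$ has type $(\alpha',\gamma')=(c\alpha,\ c\gamma+3\eta\alpha)$ on $\Lambda$.*

*Proof.* Put $D_a=\sum_{i\in\Lambda}w_ih_i$, so that $\mathbb ED_a=H_\Lambda$. Since $c-\mathbb Ew_iw_k=\frac12\mathbb E(w_i-w_k)^2$,

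$$cH_\Lambda^2-\mathbb ED_a^2=\frac12\sum_{\{i,k\}\subset\Lambda}\mathbb E(w_i-w_k)^2\,(h_ih_k+h_kh_i).$$

If $i$ and $k$ are not neighbours, $h_ih_k$ is an orthogonal projection and the term is nonnegative. For neighbours, $(h_i+h_k)^2\ge0$ gives $h_ih_k+h_kh_i\ge-(h_i+h_k)$. Each site has at most six neighbours, so

$$\mathbb ED_a^2\le cH_\Lambda^2+3\eta H_\Lambda .\tag{8}$$

Fix $f$ and let $g_a=\gamma(\alpha H_{\Lambda_a}+\gamma)^{-1}f$. Diagonalizing $H_{\Lambda_a}$ shows that

$$\frac1\alpha\|f-g_a\|^2+\frac1\gamma\sum_{i\in\Lambda_a}\|h_ig_a\|^2=\langle f,F_{\alpha,\gamma}(H_{\Lambda_a})f\rangle\le\langle f,(I-K_a)f\rangle .\tag{9}$$

For any function $u$,

$$\langle H_\Lambda u,f\rangle=\mathbb E\Big[\langle D_au,f-g_a\rangle+\sum_{i\in\Lambda_a}\langle w_ih_iu,h_ig_a\rangle\Big].$$

Apply the Cauchy–Schwarz inequality to all the terms and to the average together. Using (9) and then (8),

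$$\begin{aligned}\langle H_\Lambda u,f\rangle^2&\le\Big(\alpha\,\mathbb E\|D_au\|^2+\gamma c\sum_{i\in\Lambda}\|h_iu\|^2\Big)\langle f,(I-K)f\rangle\\&\le\langle u,H_\Lambda(\alpha'H_\Lambda+\gamma')u\rangle\,\langle f,(I-K)f\rangle .\end{aligned}$$

Choose $u=(\alpha'H_\Lambda+\gamma')^{-1}f$ and put $Q=\langle f,F_{\alpha',\gamma'}(H_\Lambda)f\rangle\ge0$. The inequality becomes $Q^2\le Q\,\langle f,(I-K)f\rangle$, which proves the claim. ∎

As a first application, consider a half-sweep. Updating the live sites of one parity is the projection onto the kernel of the corresponding $H_{\Lambda_a}$. It has type $(1,\gamma)$ on those sites for every $\gamma>0$. Take weights 2 on the chosen parity and 0 on the other, so that $c=2$ and $\eta=4$. Letting $\gamma\to0$ in Lemma 3, we find that

$$R_1[\Lambda]\ \text{has type }(2,12)\text{ on }\Lambda.\tag{10}$$

### 4.2 One Set of Walls

**Lemma 4.** *Suppose $K[\Lambda]$ has type $(\alpha,\gamma)$ on $\Lambda$ for every $\Lambda$. Let $W_a$ be uniformly random walls of spacing $\ell$. Let $b$ be an integer with $1\le b\le\ell/2$, and put $\delta=b/\ell$. Then $\mathbb E_aK[\Lambda\setminus W_a]$ has, on $\Lambda$, the type*

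$$\Big(\frac{\alpha}{(1-\delta)^3},\ \ \frac{\gamma}{(1-\delta)^3}+\frac{6\alpha}{b\ell(1-\delta)^4}\Big).\tag{11}$$

*Proof.* Let $\omega(x)=\min\{1,\operatorname{dist}(x,\ell\mathbb Z)/b\}$. For $x$ uniform modulo $\ell$,

$$\mathbb E\omega=1-\delta,\qquad\mathbb E\omega^2\le1-\delta,\qquad\mathbb E\big(\omega(x+1)-\omega(x)\big)^2=\frac2{b\ell}.$$

The weights $w_i=(1-\delta)^{-3}\prod_{\mu=1}^3\omega(i_\mu-a_\mu)$ vanish on $W_a$. The three factors are independent. Thus $\mathbb Ew_i=1$, and $c=\mathbb Ew_i^2\le(1-\delta)^{-3}$ does not depend on $i$. The weights of neighbours differ in one factor only, so we may take $\eta=2/(b\ell(1-\delta)^4)$. Now apply Lemma 3. ∎

The smooth weights occur only in the proof. The machine freezes planes one site thick.

### 4.3 All Levels

We show by induction that $R_j[\Lambda]$ has type $(3,\ \Gamma_j/9^{j-1})$ on every $\Lambda$, with $\Gamma_j$ bounded. By (10) we may start with $\Gamma_1=12$.

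By Lemma 2, nine rounds of level $j$ have type $(11/9,\ \Gamma_j/9^j)$. Apply Lemma 4 with

$$\ell=4^j,\qquad b=3^{j-1},\qquad\delta_j=\tfrac14\big(\tfrac34\big)^{j-1}\le\tfrac14 .$$

The first entry of (11) is at most $(64/27)(11/9)<3$. Since $1/(b\ell)=\delta_j/9^{j-1}$, the second entry is

$$\frac{1}{9^j(1-\delta_j)^3}\Big(\Gamma_j+\frac{66\,\delta_j}{1-\delta_j}\Big).$$

We may therefore take

$$\Gamma_{j+1}=(1-\delta_j)^{-3}(\Gamma_j+88\,\delta_j).\tag{12}$$

Now $\sum_{j\ge1}\delta_j=1$ and $\sum_{j\ge1}\delta_j^2=1/7$. Also $-\ln(1-\delta)\le\delta+\frac23\delta^2$ for $0\le\delta\le\frac14$. It follows that, for every $n$,

$$\Gamma_n\le(12+88)\,e^{3+2/7}<2700 .$$

Thus

$$R\ \text{has type }\big(3,\ 2700/9^{n-1}\big)\text{ on the whole lattice}.\tag{13}$$

Insert (13) in (7) and multiply by the duration (6). This gives the first inequality of (2), and taking largest eigenvalues gives (3). The second inequality of (2) follows from Proposition 5 below.

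### 4.4 Other Lattice Sizes

For a general even $L$, let $n$ be the least integer with $4^n\ge2L$, and use the array for side $4^n<8L$. Keep the lattice in the positions $[0,L)^3$, marked by a permanent bit. Fill the other positions with dummy records that are never live.

To shift by $a\in[0,L)$ modulo $L$ along one axis, shift two copies of the records by $a$ and by $a-L$ modulo $4^n$. Each marked position receives exactly one real record and keeps it. This takes $O(n8^n)$ cycles.

Add a top level that uses these shifts for its refresh and its random translation. It freezes the three planes with a zero coordinate and calls nine rounds of level $n$. Conditions (A) and (B) then hold in the coordinates of the cut-open cube. The lower walls and their weights are defined in these coordinates, and their estimates are unchanged.

For the top level, use Lemma 4 with $\ell=L$ and $b=3^{n-1}$. If $n\ge9$ then $b/L\le1/4$, so (12) applies once more and only the constant changes. The finitely many smaller sizes are covered by using the half-sweep (10) alone and enlarging $C$. This completes the proof of Theorem 1.

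## 5 Performance

We first bound what a Heat Bath engine can achieve with unrestricted wiring. The proof is the telescoping argument familiar for products of projections; see for example [19].

**Proposition 5.** *Let one step of an irreducible chain $K$ consist of a sequence of Heat Bath updates in which each site occurs at most $s$ times. The sequence may be random, provided it is drawn afresh at each step independently of the spins. Then $s\,\tau(\phi,K)\ge\rho(\phi)/2$.*

*Proof.* Write $K=\mathbb ET$ with $T=\Pi_{i_N}\cdots\Pi_{i_1}$, and let $f=(I-K)^{-1}\phi$. Put $f_0=f$, $f_k=\Pi_{i_k}f_{k-1}$ and $d_k=h_{i_k}f_{k-1}$. Then $\phi=\mathbb E\sum_kd_k$. By (1), convexity and orthogonality,

$$2\tau(\phi,K)=\|f\|^2-\|Kf\|^2\ge\mathbb E\big(\|f\|^2-\|Tf\|^2\big)=\mathbb E\sum_k\|d_k\|^2 .$$

With $u=H^{-1}\phi$, the Cauchy–Schwarz inequality gives

$$\rho=\langle u,\phi\rangle=\mathbb E\sum_k\langle h_{i_k}u,d_k\rangle\le\big(s\langle u,Hu\rangle\big)^{1/2}(2\tau)^{1/2}=(2s\rho\tau)^{1/2}.\qquad∎$$

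In particular $\rho\le2\tau_{\rm HB}$. Moreover, any such engine that updates each spin at most once per cycle has autocorrelation time at least $\rho/2$ cycles. When $\rho\ge L^{\log_23}$, PASE attains this bound up to an absolute constant.

Ordinary sweeps cannot attain it in the plane. The next bound is of the kind known from [6,7]; we include a proof for our setting.

**Proposition 6.** *Consider a planar array of any size, with bounded storage per cell and signals moving one cell per cycle. Suppose it executes each update of a fixed sweep order exactly once, from six input spins that are stored and moved as individual bits. Then a long run takes $\Omega(\sqrt L)$ cycles per sweep.*

*Proof.* The updates at the two ends of a bond alternate, and each is an input to the next. Let $d=3L/2$ be the diameter of the lattice. Every update of sweep $t+d$ then depends, through a chain of inputs, on every update of sweep $t$ and of earlier sweeps.

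Consider the moment when sweep $t$ is completed. No update of sweep $t+d$ has yet been executed. Choose $V/2$ disjoint bonds. On each of them, the last value computed is an input to a pending update belonging to a sweep no later than $t+d$. These $V/2$ values must all be in storage, and any fixed update of sweep $t+2d$ depends on all of them.

Only $O(r^2)$ values can have a copy within distance $r$ of the cell that will execute that update. Hence some value has all its copies at distance $\Omega(L^{3/2})$. Each group of $2d=3L$ sweeps therefore takes $\Omega(L^{3/2})$ cycles. ∎

Table 1 collects the results. Dividing by $V$ gives the time per spin.

| Design | Cycles per sweep of one lattice |
|---|---|
| SUE [1], one spin per cycle | $L^3$ |
| One lattice plane per cycle | $L$ |
| Best planar emulation of ordinary sweeps ([6], Proposition 6) | $\Theta(L^{1/2})$ |
| **PASE, per statistically equivalent sweep** | $O(1)$ |
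| Ideal three-dimensional array | $\Theta(1)$ |

*Table 1. Updating times. The PASE entry applies to observables with $\tau_{\rm HB}\ge L^{\log_23}$.*

## 6 Use in Physical Simulations

### 6.1 Replicas and Parallel Tempering

The proofs apply unchanged to several disjoint lattices, at equal or different temperatures, using the same walls and parities and independent Heat Bath draws. The constants do not depend on the number of lattices. In particular, (2) covers all functions of the overlap between replicas.

The gain also survives parallel tempering. Let $A$ and $B$ be the updates of the full even and odd sublattices. Then $T=A(BA)^s$ is a symmetric run of $s$ checkerboard sweeps, and $0\le T\le I$. Proposition 5 gives

$$H^{-1}/(s+1)\le2(I-T)^{-1}-I .$$

Take $q=\max\{4,\lceil5400(s+1)/9^{n-1}\rceil\}$. By (13), Lemma 2 and (7),

$$(I-R^q)^{-1}\le\tfrac32I+\frac{H^{-1}}{2(s+1)}\le I+(I-T)^{-1}\le2(I-T)^{-1}.$$

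Let $G$ be any stage preserving the joint distribution, such as a sequence of temperature exchanges or cluster moves, and let $G^*$ be its time reversal. Since $GG^*\le I$,

$$I-GR^qG^*=(I-GG^*)+G(I-R^q)G^*\ge\tfrac12(I-GTG^*).$$

Replacing $T$ by $R^q$ in the algorithm $GTG^*$ therefore at most doubles $\tau+\frac12$, for every observable. The updating stage takes $O(s+L^{\log_23})$ cycles, and the stage $G$ is unchanged.

### 6.2 Several Chips and External Memory

A single level of walls gives smaller constants. Suppose each chip holds a cube of side $\ell$ and runs the random-site Heat Bath for $t$ sweeps without communicating, after which the walls are redrawn. Since $1-e^{-tx}\ge tx/(1+tx)$, the matrix $e^{-tH_\Lambda}$ has type $(1,1/t)$. For $1\le t\le\ell^2/16$, take $b=\lceil\sqrt t\rceil$ in Lemma 4. By (7), the autocorrelation time in sweeps is at most

$$\big(1+O(\sqrt t/\ell)\big)\rho(\phi)+O(t).$$

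For $\ell=64$ and $t=64$, formula (11) gives the explicit bound $2.8\,\rho(\phi)+64$. Thus communication can be made infrequent, as sought in [5,10], with no sampling bias and at a proved cost. The price is that spins and couplings must be redistributed when the walls move.

Finally, suppose the lattice is kept in external memory, as in SUE, and the chip stores $S<V$ bits. Choose a power of four $\ell=\Theta(S^{1/3})$. One pass draws walls and loads the cubes one at a time, together with their boundaries. Each cube receives the same random sequence of $\ell^2$ half-sweeps. A pass transfers $O(V)$ bits.

By (10), Lemma 2 and Lemma 4 with $b=\ell/4$, a pass has type $(3,110/\ell^2)$. The traffic per independent measurement is therefore

$$O\big(V\,(1+\tau_{\rm HB}/S^{2/3})\big)\ \text{bits}.$$

For $\tau_{\rm HB}\ge S^{2/3}$ this amounts to $\Omega(S^{2/3})$ equivalent updates per bit. Engines that follow the prescribed lattice computation are limited to $O(S^{1/3})$ [8,9].

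### 6.3 Limitations

The improvement is in the scaling with $L$ and $S$. The constants of the nested design are large and have not been optimized, and we claim no record in ps/spin at present lattice sizes. The design removes the cost of communication and leaves the critical slowing down of the Heat Bath in place. It also changes the trajectories, so the guarantees concern equilibrium averages and relaxation times and do not cover aging studies.

## References

1. A. Cruz, J. Pech, A. Tarancón, P. Téllez, C. L. Ullod and C. Ungil, *SUE: A Special Purpose Computer for Spin Glass Models*, cond-mat/0004080.
2. F. Belletti et al., *Comput. Phys. Commun.* **178** (2008) 208.
3. M. Baity-Jesi et al., *Janus II: a new generation application-driven computer for spin-system simulations*, arXiv:1310.1032.
4. M. Lulli, M. Bernaschi and G. Parisi, *Highly optimized simulations on single- and multi-GPU systems of 3D Ising spin glass*, arXiv:1411.0127.
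5. N. A. Aadit et al., *A programmable probabilistic computer with one million p-bits*, arXiv:2606.25313.
6. S. R. Kosaraju and M. J. Atallah, *J. ACM* **35** (1988) 635.
7. G. Bilardi and F. P. Preparata, *J. Parallel Distrib. Comput.* **27** (1995) 172.
8. J.-W. Hong and H. T. Kung, *Proc. 13th ACM Symposium on Theory of Computing* (1981) 326.
9. S. D. Kugelmass, R. Squier and K. Steiglitz, *Complex Systems* **1** (1987) 939.
10. T. Wu et al., *Accelerating Distributed Digital Ising Machines*, arXiv:2611.23883.
11. J. Kelling, G. Ódor and S. Gemming, *Suppressing correlations in massively parallel simulations of lattice models*, arXiv:1705.01022.
12. M. Lüscher, *Comput. Phys. Commun.* **165** (2005) 199.
13. M. Weigel, *Performance potential for simulating spin models on GPU*, arXiv:1101.1427.
14. A. Blanca, P. Caputo, A. Sinclair and E. Vigoda, *Spatial Mixing and Non-local Markov chains*, arXiv:1708.01513.
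15. S. Knabe, *J. Stat. Phys.* **52** (1988) 627.
16. D. Gosset and E. Mozgunov, *Local gap threshold for frustration-free spin systems*, arXiv:1512.00088.
17. M. Lemm and D. Xiang, *Quantitatively improved finite-size criteria for spectral gaps*, arXiv:2112.07756.
18. A. Anshu, I. Arad and T. Vidick, arXiv:1602.01210; A. Anshu, arXiv:1909.01516.
19. J. Gao, *Phys. Rev. A* **92** (2015) 052331.
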